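\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title[Gaussian limit from the GHS inequality]{The Gaussian limit of the near-critical Ising field from the GHS inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Camia, Jiang and Newman proved that the fluctuations of the near-critical planar Ising magnetization field along long parallel segments converge to a stationary Gaussian process, whose covariance is the Laplace transform of a mass spectral measure. We give a short proof. An exponential tilt of the model is a change of its external field, so the GHS inequality traps the tilted two-point function between two constant-field ones. Taylor's formula then yields the Gaussian limit, for linear combinations with arbitrary signs. The proof uses no other central limit theorem and no decomposition into blocks. We also give a short derivation of the small time behavior of the covariance, with an explicit error term.
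\end{abstract}
\maketitle

\section{Synopsis}

In \cite{CGN16}, the critical Ising model on $a\Z^2$ with external field $a^{15/8}h$ was shown to have a scaling limit $\Phi^h$, and in \cite{CJN20a} the covariance of $\Phi^h$ was shown to decay exponentially when $h>0$. Camia, Jiang and Newman \cite{CJN20b} then integrated $\Phi^h(t,y)$ over the segments $\{s\}\times[-L,L]$. Their main theorem (Theorem~\ref{thm:Gau} below) says that the normalized fluctuations converge as $L\to\infty$ to a Gaussian process $X(s)$, whose covariance encodes the masses of the associated quantum field theory.

The proof in \cite{CJN20b} treats linear combinations with nonnegative coefficients by Newman's central limit theorem for FKG systems \cite{New80}. It reaches general coefficients through a characterization of the bivariate normal law \cite{HT75}. Its construction of the segment variables relies in turn on a second theorem, about short distances. A later lattice version \cite{CJN21} works directly with the characteristic function inequality of \cite{New80}, which allows both signs. Both routes rest on a comparison with independent variables.

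The proof given here makes no such comparison. Tilting by $e^{\Phi^h(f)}$ replaces the external field $h$ by $h+f$. If $|f|\le\delta<h$, then, whatever the sign of $f$, the GHS inequality places the tilted two-point function between those at the constant fields $h+\delta$ and $h-\delta$. This gives
\[
\log\E e^{\Phi^h(f)-\E\Phi^h(f)}=\tfrac12\Var\Phi^h(f)+O\big(\|f\|_\infty\|f\|_2^2\big).
\]
The test function of a segment is not bounded, so we smear the segment over a width $L^{-1/8}$. This is narrow enough to be negligible in mean square, and wide enough to make the error above tend to zero.

The ingredients have precedents. It is classical to obtain Gaussian fluctuations of the total spin from its moment generating function and regularity in the external field; see \cite{ML73} and, for the role of the GHS inequality, Section~V.7 of \cite{Ell85}. That inequality was used to bound exponential moments of the magnetization field in Proposition~3.5 of \cite{CGN15} and in the proof of Lemma~1 of \cite{CJN21}. Gaussian smearing is how the segment variables are defined in \cite{CJN20b}. What we add is the two-sided estimate for signed test functions and its application to a shrinking strip.

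\section{Introduction}
\subsection{Background}\label{sec:back}
For $b:a\Z^2\to[0,\infty)$, let $\langle\cdot\rangle_{a,b}$ be the infinite volume limit, with free boundary condition, of the Ising measures with weights
\[
\exp\Big(\beta_c\sum_{\{x,x'\}:|x-x'|=a}\sigma_x\sigma_{x'}+a^{15/8}\sum_x b(x)\sigma_x\Big).
\]
Write $\langle\sigma_x;\sigma_{x'}\rangle_{a,b}$ for the covariance of two spins, and put
\[
\Phi_a(f):=a^{15/8}\sum_{x\in a\Z^2}f(x)\sigma_x .
\]
All test functions are real. The proof of Theorem~\ref{thm:Gau} uses the following four known facts about the model, where $h>0$ is any constant. They also underlie \cite{CJN20b}.

\begin{enumerate}[(i)]
\item \emph{Scaling limit} (Theorem~1.4 of \cite{CGN16}). For $f\in C_c^\infty(\R^2)$, the law of $\Phi_a(f)$ under $\langle\cdot\rangle_{a,h}$ converges to that of $\Phi^h(f)$ as $a\downarrow0$.

\item \emph{Griffiths and GHS inequalities} \cite{KS68,GHS70}. If $0\le b\le b'$ pointwise, then for all $x,x'$,
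\begin{equation}\label{eq:GHS}
0\le\langle\sigma_x;\sigma_{x'}\rangle_{a,b'}\le\langle\sigma_x;\sigma_{x'}\rangle_{a,b}.
\end{equation}

\item \emph{Decay of covariances} (Theorems~1.1 and~1.4 of \cite{CJN20a}). There are $C_0<\infty$ and $c=c(h)>0$ such that, for small $a$ and $x\ne x'$,
\begin{equation}\label{eq:latdecay}
\langle\sigma_x;\sigma_{x'}\rangle_{a,h}\le C_0a^{1/4}|x-x'|^{-1/4}e^{-c|x-x'|}.
\end{equation}
Correspondingly, the covariance function $H=H^h$ of $\Phi^h$ satisfies
\begin{gather}
\Cov\big(\Phi^h(f),\Phi^h(g)\big)=\iint f(x)g(x')H(x-x')\,dx\,dx',\label{eq:cov}\\
|H(x)|\le C_0|x|^{-1/4}e^{-c|x|}.\label{eq:decay}
\end{gather}

\item \emph{K\"all\'en--Lehmann formula} (Theorem~6.2.4 of \cite{GJ87}; for $\Phi^h$ see Section~2.2 of \cite{CJN21}). The field $\Phi^h$ is Euclidean invariant, and Osterwalder--Schrader reconstruction \cite{OS73} associates to it a relativistic quantum field. The mass spectral measure of that field is the positive measure $\tilde\rho$ on $(0,\infty)$ for which
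\begin{equation}\label{eq:KL}
H(x)=\int G_m(x)\,d\tilde\rho(m),\qquad
G_m(x):=\int_0^\infty e^{-m^2\tau-|x|^2/(4\tau)}\,\frac{d\tau}{2\tau},
\end{equation}
for $x\neq0$. Here $G_m$ is $2\pi$ times the Green function of $-\Delta+m^2$. Equivalently, $G_m(t,y)=\int_\R e^{ipy-\omega|t|}(2\omega)^{-1}dp$ for $t\ne0$, with $\omega=\sqrt{m^2+p^2}$, so $\tilde\rho$ is normalized as in \cite{CJN20b}.
\end{enumerate}

We record two consequences. First, by \eqref{eq:KL}, $H$ is a nonincreasing function of $|x|$, and it is continuous for $x\neq0$ by dominated convergence. With \eqref{eq:decay}, this gives
\begin{equation}\label{eq:dom}
0\le H(t,y)\le H(0,y),\qquad \int_\R H(0,y)\,dy<\infty .
\end{equation}
Second, the susceptibility $\chi(h):=\int_{\R^2}H^h$ is finite. The parameters $(a,h)$ and $(a/\lambda,\lambda^{15/8}h)$ describe the same spin system, so (i) gives $H^{\lambda^{15/8}h}(x)=\lambda^{1/4}H^h(\lambda x)$ for $\lambda>0$. Integrating over $x$, we get
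\begin{equation}\label{eq:chi}
\chi(h)=\chi(1)\,h^{-14/15}.
\end{equation}

\subsection{Main results}
Fix $h>0$. By translation invariance, $\E\Phi^h(f)=M\int f$ for a constant $M$. Let
\[
\phi(f):=\Phi^h(f)-M\int f
\]
be the centered field. Young's inequality and \eqref{eq:cov} give $\E\phi(f)^2\le\chi(h)\|f\|_2^2$. Hence $\phi$ extends to a bounded linear map from $L^2(\R^2)$ to $L^2(\mathbb P)$, whose covariance is still given by \eqref{eq:cov}.

Let $g_\epsilon$ be the density of $N(0,\epsilon)$. For $s\in\R$ and $L>0$, set
\begin{equation}\label{eq:XL}
X_L^\epsilon(s):=\frac{\phi\big(g_\epsilon(t-s)1_{[-L,L]}(y)\big)}{\sqrt{2L}},
\qquad X_L(s):=\lim_{\epsilon\downarrow0}X_L^\epsilon(s).
\end{equation}
The limit exists in $L^2(\mathbb P)$ by Lemma~\ref{lem:line} in the appendix. The subtracted mean does not depend on $\epsilon$, so $X_L(s)$ is the centered and normalized pairing of $\Phi^h$ with $\delta_s(t)1_{[-L,L]}(y)$ considered in \cite{CJN20b}. Define also
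\[
K(s):=\int_\R H(s,y)\,dy,\qquad d\rho(m):=\frac{\pi}{m}\,d\tilde\rho(m).
\]
By Lemma~\ref{lem:line}, $K(s-s')$ is a limit of covariances. There is therefore a centered stationary Gaussian process $\{X(s):s\in\R\}$ with this covariance.

\begin{theorem}[Theorem~1 of \cite{CJN20b}]\label{thm:Gau}
For all $n\ge1$ and $s_1,\dots,s_n\in\R$, the vector $(X_L(s_1),\dots,X_L(s_n))$ converges in distribution to $(X(s_1),\dots,X(s_n))$ as $L\to\infty$. In addition, for some $m_1>0$ the measure $\rho$ is carried by $[m_1,\infty)$, and
\begin{equation}\label{eq:Laplace}
K(s)=\int_{[m_1,\infty)}e^{-m|s|}\,d\rho(m),\qquad s\in\R .
\end{equation}
\end{theorem}

The other theorem of \cite{CJN20b} compares $H$ with the critical covariance
\[
H^0(x)=C_1|x|^{-1/4},\qquad C_1\in(0,\infty).
\]
It plays no part in our proof of Theorem~\ref{thm:Gau}. We include it because it too has a short proof, which gives explicit errors.

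\begin{theorem}\label{thm:HK}
For $x\ne0$ and $\epsilon>0$,
\begin{gather}
0\le H^0(x)-H(x)\le M^2,\label{eq:HH0}\\
\big|K(0)-K(\epsilon)-A\epsilon^{3/4}\big|\le2M^2\epsilon,\label{eq:Ksmall}
\end{gather}
where $A:=2\int_0^\infty[H^0(0,y)-H^0(1,y)]\,dy\in(0,\infty)$.
\end{theorem}

\begin{remark}
It follows that $\lambda^{1/4}H(\lambda x)\to H^0(x)$ as $\lambda\downarrow0$, and that $\epsilon^{-3/4}[K(0)-K(\epsilon)]\to A$ as $\epsilon\downarrow0$. These two limits form Theorem~2 of \cite{CJN20b}. The bounds \eqref{eq:HH0} already appear inside the proof given there.
\end{remark}

\begin{corollary}[Corollary~1 of \cite{CJN20b}]
The total mass of $\rho$ is finite, and $\int m\,d\rho(m)=\infty$.
\end{corollary}
\begin{proof}
The total mass is $K(0)$, which is finite by \eqref{eq:dom}. Since $1-e^{-m\epsilon}\le m\epsilon$, we have $\int m\,d\rho\ge[K(0)-K(\epsilon)]/\epsilon$. By \eqref{eq:Ksmall}, the right side diverges as $\epsilon\downarrow0$.
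\end{proof}

\section{Proof of the main results}

The Gaussian limit comes from the following estimate.

\begin{proposition}\label{prop:key}
There is $C_h<\infty$ such that every $f\in C_c^\infty(\R^2)$ with $\|f\|_\infty\le h/3$ satisfies
\begin{equation}\label{eq:key}
\Big|\log\E e^{\phi(f)}-\tfrac12\E\phi(f)^2\Big|\le C_h\|f\|_\infty\|f\|_2^2 .
\end{equation}
\end{proposition}

\begin{proof}
Put $\delta:=\|f\|_\infty$ and $Y_a:=\Phi_a(f)$, and define
\begin{align*}
\psi_a(\theta)&:=\log\big\langle e^{\theta(Y_a-\langle Y_a\rangle_{a,h})}\big\rangle_{a,h},\\
V_{a,b}(F)&:=a^{15/4}\sum_{x,x'}F(x)F(x')\langle\sigma_x;\sigma_{x'}\rangle_{a,b}.
\end{align*}
Thus $V_{a,b}(F)$ is the variance of $\Phi_a(F)$ in the field $b$. For $|\theta|\le2$, tilting $\langle\cdot\rangle_{a,h}$ by $e^{\theta Y_a}$ produces $\langle\cdot\rangle_{a,h+\theta f}$, since this is true in every finite volume containing the support of $f$. Hence
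\[
\psi_a(0)=\psi_a'(0)=0,\qquad \psi_a''(\theta)=V_{a,h+\theta f}(f).
\]

For $|\theta|\le1$, the fields $h+\theta f$ and $h$ both lie between $h-\delta$ and $h+\delta$. So by \eqref{eq:GHS},
\[
\big|\langle\sigma_x;\sigma_{x'}\rangle_{a,h+\theta f}-\langle\sigma_x;\sigma_{x'}\rangle_{a,h}\big|
\le\langle\sigma_x;\sigma_{x'}\rangle_{a,h-\delta}-\langle\sigma_x;\sigma_{x'}\rangle_{a,h+\delta}.
\]
Take any $F\in C_c^\infty(\R^2)$ with $F\ge|f|$. Multiplying by $a^{15/4}F(x)F(x')$ and summing gives a bound on $|\psi_a''(\theta)-\psi_a''(0)|$, and Taylor's formula turns it into
\begin{equation}\label{eq:lattice}
\big|\psi_a(1)-\tfrac12V_{a,h}(f)\big|\le\tfrac12\big[V_{a,h-\delta}(F)-V_{a,h+\delta}(F)\big].
\end{equation}

To let $a\downarrow0$ we need uniform integrability. For $|\theta|\le2$ we have $h+\theta f\ge h/3$, so \eqref{eq:GHS} gives $\psi_a''(\theta)\le V_{a,h/3}(|f|)$. This is bounded as $a\downarrow0$ by \eqref{eq:latdecay}, the terms with $x=x'$ contributing $O(a^{7/4})$. Thus $\psi_a(\pm2)$ is bounded, and in particular $Y_a-\langle Y_a\rangle_{a,h}$ is tight. By (i), $Y_a$ is tight too, so its mean is bounded. Therefore $\langle e^{2|Y_a|}\rangle_{a,h}$ is bounded, and the expectations of $Y_a$, $Y_a^2$ and $e^{Y_a}$ converge to their continuum counterparts.

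Here $h>0$ was arbitrary, and any test function can be multiplied by a small constant. So means, variances and (by polarization) covariances converge for all test functions in $C_c^\infty(\R^2)$ and all positive constant fields. In particular, \eqref{eq:GHS} implies that $D:=H^{h-\delta}-H^{h+\delta}\ge0$. Passing to the limit in \eqref{eq:lattice} and using Young's inequality, we obtain
\begin{align*}
\Big|\log\E e^{\phi(f)}-\tfrac12\E\phi(f)^2\Big|
&\le\tfrac12\iint F(x)F(x')D(x-x')\,dx\,dx'\\
&\le\tfrac12\big[\chi(h-\delta)-\chi(h+\delta)\big]\|F\|_2^2 .
\end{align*}
The infimum of $\|F\|_2$ over the allowed $F$ is $\|f\|_2$. By \eqref{eq:chi}, the last bracket is at most $2\delta|\chi'(2h/3)|$. This proves \eqref{eq:key} with $C_h=|\chi'(2h/3)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Gau}]
Fix $z_1,\dots,z_n\in\R$, and let $v:=\sum_{j,k}z_jz_kK(s_j-s_k)$. By the Cram\'er--Wold device, it is enough to show that $W_L:=\sum_jz_jX_L(s_j)$ converges in distribution to $N(0,v)$.

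Take $\epsilon=L^{-1/4}$. Then $\sum_jz_jX_L^\epsilon(s_j)=\phi(u_L)$, where
\begin{gather*}
u_L(t,y):=\frac{1_{[-L,L]}(y)}{\sqrt{2L}}\sum_jz_jg_\epsilon(t-s_j),\\
\|u_L\|_\infty=O\big((L\epsilon)^{-1/2}\big)=O(L^{-3/8}),\qquad
\|u_L\|_2^2=O(\epsilon^{-1/2})=O(L^{1/8}).
\end{gather*}
By truncating and mollifying, choose $f_L\in C_c^\infty(\R^2)$ with $\|f_L\|_\infty\le\|u_L\|_\infty$ and $\|f_L-u_L\|_2\le1/L$. Lemma~\ref{lem:line} and the boundedness of $\phi$ give
\[
\E\big[\phi(f_L)-W_L\big]^2\to0,\qquad \E\phi(f_L)^2\to v .
\]
For large $L$, Proposition~\ref{prop:key} applies to $\theta f_L$ for all $|\theta|\le1$, and it yields
\[
\log\E e^{\theta\phi(f_L)}=\tfrac12\theta^2\,\E\phi(f_L)^2+O(L^{-1/4})\longrightarrow\tfrac12\theta^2v .
\]
Convergence of moment generating functions on a neighborhood of $0$ implies convergence in distribution \cite{Cur42}. So $\phi(f_L)$, and with it $W_L$, converges in distribution to $N(0,v)$.

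For the spectral statement, do the Gaussian integral over $y$ in the formula for $G_m$:
\[
\int_\R G_m(s,y)\,dy=\sqrt\pi\int_0^\infty e^{-m^2\tau-s^2/(4\tau)}\,\frac{d\tau}{\sqrt\tau}=\frac\pi m\,e^{-m|s|}.
\]
By \eqref{eq:KL} and Tonelli's theorem, $K(s)=\int e^{-m|s|}d\rho(m)$ for every $s$, including $s=0$. Since $|(s,y)|\ge(|s|+|y|)/2$, the bound \eqref{eq:decay} gives $K(s)=O(e^{-c|s|/2})$. For $0<m<c/2$, it follows that
\[
\rho\big((0,m]\big)\le e^{ms}K(s)\to0\quad\text{as }s\to\infty .
\]
Thus \eqref{eq:Laplace} holds with $m_1=c/2$.
\end{proof}

The second theorem needs two more standard facts. One is Griffiths' inequality $\langle\sigma_x\sigma_{x'}\rangle_{a,0}\le\langle\sigma_x\sigma_{x'}\rangle_{a,h}$ \cite{KS68}. The other is that, for $f,g\in C_c^\infty(\R^2)$,
\[
\lim_{a\downarrow0}\langle\Phi_a(f)\Phi_a(g)\rangle_{a,0}=\iint f(x)g(x')H^0(x-x')\,dx\,dx';
\]
see Remark~1.4 of \cite{CHI15} and Lemma~1 of \cite{CJN21}.

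\begin{proof}[Proof of Theorem \ref{thm:HK}]
Spins have mean zero when the field vanishes, so \eqref{eq:GHS} and Griffiths' inequality give
\[
\langle\sigma_x;\sigma_{x'}\rangle_{a,h}\le\langle\sigma_x\sigma_{x'}\rangle_{a,0}\le\langle\sigma_x\sigma_{x'}\rangle_{a,h}.
\]
Sum against nonnegative test functions and let $a\downarrow0$, using the convergence of moments from the proof of Proposition~\ref{prop:key}. The result is $H\le H^0\le H+M^2$ almost everywhere, and \eqref{eq:HH0} follows by continuity.

Next, substitute $y=\epsilon r$ in $K(0)$ and $\sqrt{\epsilon^2+y^2}=\epsilon r$ in $K(\epsilon)$. As $H$ is radial,
\begin{equation}\label{eq:w}
K(0)-K(\epsilon)=2\epsilon\int_0^\infty H(0,\epsilon r)\,w(r)\,dr,\qquad
w(r):=1-\frac{r\,1_{\{r>1\}}}{\sqrt{r^2-1}}.
\end{equation}
The function $w$ is positive on $(0,1)$ with integral $1$, and negative on $(1,\infty)$ with integral $-1$. By \eqref{eq:HH0}, replacing $H$ by $H^0$ therefore changes the right side of \eqref{eq:w} by at most $2M^2\epsilon$. After this replacement it equals $2\epsilon^{3/4}\int_0^\infty H^0(0,r)w(r)\,dr$.

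Finally, the substitution $\sqrt{1+y^2}=r$ shows that for $R>1$,
\[
\int_0^R\big[H^0(0,y)-H^0(1,y)\big]dy
=\int_0^RH^0(0,r)w(r)\,dr-\int_R^{\sqrt{R^2+1}}\frac{C_1r^{3/4}}{\sqrt{r^2-1}}\,dr .
\]
The last integral vanishes as $R\to\infty$, which proves \eqref{eq:Ksmall}. The integrand defining $A$ is positive, $O(y^{-1/4})$ at $0$ and $O(y^{-9/4})$ at infinity, so $0<A<\infty$.
\end{proof}

\appendix
\section{$\Phi^h$ integrated along a segment}
\renewcommand*{\thelemma}{\Alph{lemma}}
\setcounter{lemma}{0}

One application of dominated convergence both constructs $X_L(s)$ and controls the smearing as $L$ grows. It uses only \eqref{eq:cov}, \eqref{eq:dom} and the continuity of $H$ away from the origin.

\begin{lemma}\label{lem:line}
For each $s$ and $L$, the limit in \eqref{eq:XL} exists in $L^2(\mathbb P)$. If $L\to\infty$ and $\epsilon\downarrow0$ together, at any relative speed, then for all $s,s'\in\R$,
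\begin{equation}\label{eq:joint}
\E\big[X_L^\epsilon(s)-X_L(s)\big]^2\to0,\qquad
\E\big[X_L^\epsilon(s)X_L^\epsilon(s')\big]\to K(s-s').
\end{equation}
\end{lemma}

\begin{proof}
For $(\epsilon,L)\in[0,\infty)\times(0,\infty]$, let
\[
R_s(\epsilon,L):=\iint\Big(1-\frac{|y|}{2L}\Big)_+H(s+\sqrt\epsilon\,u,y)\,g_1(u)\,du\,dy .
\]
When $y\ne0$, the integrand is continuous in $(\epsilon,L)$ and bounded by the integrable function $H(0,y)g_1(u)$. So $R_s$ is continuous on $[0,\infty)\times(0,\infty]$, and $R_s(0,\infty)=K(s)$.

The interval $[-L,L]$ meets its translate by $y$ in a set of length $(2L-|y|)_+$, and $g_\epsilon*g_{\epsilon'}=g_{\epsilon+\epsilon'}$. Hence \eqref{eq:cov} reads
\[
\E\big[X_L^\epsilon(s)X_L^{\epsilon'}(s')\big]=R_{s-s'}(\epsilon+\epsilon',L).
\]
This gives the second limit in \eqref{eq:joint}, and also
\[
\E\big[X_L^\epsilon(s)-X_L^{\epsilon'}(s)\big]^2=R_0(2\epsilon,L)+R_0(2\epsilon',L)-2R_0(\epsilon+\epsilon',L).
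\]
For fixed $L$, the right side tends to $0$ as $\epsilon,\epsilon'\downarrow0$, so $X_L(s)$ exists. Letting only $\epsilon'\downarrow0$, we get
\[
\E\big[X_L^\epsilon(s)-X_L(s)\big]^2=R_0(2\epsilon,L)+R_0(0,L)-2R_0(\epsilon,L),
\]
which tends to $0$ as $(\epsilon,L)\to(0,\infty)$.
\end{proof}

\end{document}
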